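\documentclass[12pt,leqno]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\conv}{{}^{\smallsmile}}
\newcommand{\id}{\mbox{1'}}
\newcommand{\Aa}{\mathfrak A}
\newcommand{\Cc}{\mathfrak C}
\newcommand{\Dd}{\mathfrak D}
\newcommand{\Ee}{\mathfrak E}
\newcommand{\Mm}{\mathfrak M}
\newcommand{\RA}{\mathsf{RA}}
\newcommand{\RRA}{\mathsf{RRA}}
\newcommand{\V}{\mathsf V}
\newcommand{\W}{\mathsf W}
\newcommand{\K}{\mathsf K}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\qed}{\hfill\mbox{$\Box$}\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}{Definition}[section]

\begin{document}

\title{Persistently finite algebras and completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Andr\'eka and N\'emeti that, in
an ordered discriminator variety, passing to dense extensions generates
no new simple persistently finite algebras. The proof selects a simple
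factor in which the image of the dense subalgebra is as large as
possible, and shows that this image is the whole factor. It does not need
the original assumption that the similarity type is finite. We also show,
by the pigeonhole principle, that simple extensions of finite measurable
relation algebras are finite and measurable. From these two theorems we
recover the negative answer to Maddux's question whether the completions
of representable relation algebras generate all relation algebras.
\end{abstract}

\section{Introduction}\label{intro-sec}

An ordered algebra lies densely in its completion, yet the completion may
violate equations that hold in the algebra. Relation algebras are a
well-known instance. J.~D.~Monk \cite{monk} proved that their variety
$\RA$ is closed under completions, while I.~Hodkinson \cite{hod} proved
that the variety $\RRA$ of the representable ones is not. R.~Maddux
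\cite{maddux} then asked whether $\RA$ is generated by the class $\RRA^c$
of completions of representable relation algebras. H.~Andr\'eka and
I.~N\'emeti \cite{AN} showed that it is not. Their answer rests on a
theorem of universal algebra \cite[Theorem 2.1]{AN}: in an ordered
discriminator variety of finite type, a finite simple algebra without
infinite simple extensions can be generated by the dense extensions of a
class only if it is generated by the class itself. Later, Hodkinson
\cite{hod20} constructed further relation algebras with this finiteness
property, and proved that the variety generated by $\RRA^c$ is not
finitely axiomatizable.

In this paper, we give a simpler proof of the Andr\'eka--N\'emeti
theorem, valid for every similarity type (Theorem \ref{main-thm}). The
proof in \cite{AN} locates the finite algebra in some simple factors of
an extension of a direct product, using compact and principal
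congruences. It then moves the elements of the finite algebra into the
dense subalgebra one at a time, each by an approximation process that
runs through a decreasing sequence of sets of factors. We replace both
iterations with a single choice. Among the relevant factors, take one in
which the image of the \emph{dense subalgebra} has the most elements.
That image turns out to be the entire factor, so there is nothing to
approximate. Since we argue with equations, the products and the
congruences are not needed, either.

Two ingredients are retained from \cite{AN}. One is the use of
compactness to bound the sizes of the factors (statement (5) there). The
other is to glue two elements along a definable set of factors before
applying density (the proof of statement (7) there). The translation of
quantifier-free formulas into terms is classical, see R.~McKenzie
\cite{mck} and H.~Werner \cite{werner}.

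Section \ref{discr-sec} contains the proof of the main theorem, and it
can be read on its own. The other two sections recover the applications
to relation algebras. In section \ref{meas-sec}, we prove
\cite[Theorem 3.1]{AN}, on extensions of finite measurable algebras, by
counting instead of by representation theorems. In section
\ref{compl-sec}, we derive the answer to Maddux's question in the full
form of \cite[Theorem 4.1]{AN}.

\section{Dense subalgebras and their largest images}\label{discr-sec}

A \emph{discriminator variety} is a variety $\V$ generated by algebras in
all of which one fixed term $g$ satisfies
\[\tag{1}\label{g}
g(x,y,u,v)=\begin{cases}u&\mbox{if }x=y,\\ v&\mbox{if }x\ne y.\end{cases}
\]
Simple algebras are understood to have at least two elements. We use two
textbook facts about such a variety (\cite[Chapter IV, \S9]{bs},
\cite{werner}). Each member of $\V$ is isomorphic to a subdirect product
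of simple members. The simple members are exactly the nontrivial members
that satisfy \eqref{g}, so they form a first-order axiomatizable class.

For each quantifier-free formula $\varphi(\bar x)$ there is a term
$g_\varphi$ such that, in all simple members of $\V$,
\[\tag{2}\label{gphi}
g_\varphi(\bar x,u,v)=\begin{cases}u&\mbox{if }\varphi(\bar x)\mbox{ holds},\\
v&\mbox{otherwise}.\end{cases}
\]
Indeed, take $g(s,t,u,v)$ for an equation $s=t$, take
$g_\varphi(\bar x,v,u)$ for $\neg\varphi$, and take
$g_\varphi(\bar x,g_\psi(\bar x,u,v),v)$ for $\varphi\land\psi$.

Following \cite{ajn}, we call $\V$ \emph{ordered} when a finite
conjunction of equations, written $x\le y$, defines a partial order on
each of its members. In a subdirect product, this order is then the
coordinatewise one. We write $A,D,E,\dots$ for the universes of
$\Aa,\Dd,\Ee,\dots$. The next notion is that of
\cite[Definition 2.1]{AN}.

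\begin{Def}\label{dens-def}
A subalgebra $\Dd$ of $\Ee$ is \emph{dense}, and $\Ee$ is a \emph{dense
extension} of $\Dd$, if
\begin{description}
\item[(D1)] every element of $E$ lies above an element of $D$, and
\item[(D2)] whenever $d<c$ with $d\in D$ and $c\in E$, there is $d'\in D$
with $d<d'\le c$.
\end{description}
\end{Def}

Thus (D2) says that if $d$ is maximal among the elements of $D$ below
$c$, then $d=c$. We write $\K^d$ for the class of dense extensions of
members of $\K$, and $\Var\K$ for the variety generated by $\K$. A finite
algebra is \emph{persistently finite in $\V$} if it has no infinite
simple extension in $\V$.

\begin{thm}\label{main-thm}
Let $\V$ be an ordered discriminator variety of any similarity type, let
$\K\subseteq\V$, and let $\Aa$ be simple and persistently finite in $\V$.
If $\Aa\in\Var(\K^d\cap\V)$, then $\Aa\in\Var\K$.
\end{thm}

\noindent{\bf Proof.} Suppose that an equation $p=q$ fails in $\Aa$. We
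have to show that it fails in a member of $\K$. Adding dummy variables,
we may assume that it fails at a finite tuple $\bar a$ in which every
element of $A$ occurs.

A simple member of $\V$ with a tuple satisfying all the quantifier-free
formulas true of $\bar a$ contains a copy of $\Aa$, so it is finite. By
the compactness theorem, there are one quantifier-free formula
$\varphi(\bar x)$ true of $\bar a$ and a natural number $k$ such that
\[\tag{3}\label{bound}
\mbox{$|C|\le k$ for each simple $\Cc\in\V$ in which $\varphi$ is satisfiable.}
\]
We may assume that $p\ne q$ is a conjunct of $\varphi$.

By \eqref{gphi}, the equation $g_\varphi(\bar x,p,q)=q$ fails in $\Aa$.
Hence it fails in some $\Ee\in\K^d\cap\V$, say at $\bar b$. Let
$\Dd\in\K$ be dense in $\Ee$, and regard $\Ee$ as a subdirect product of
simple algebras $\Cc_j\in\V$, $j\in I$. We write $e_j$, $\bar b_j$, $X_j$
for the $j$-th projection of an element, a tuple, a subset of $E$. The set
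\[ J=\{j\in I:\Cc_j\models\varphi(\bar b_j)\} \]
is nonempty by \eqref{gphi}, and $|D_j|\le k$ for $j\in J$ by
\eqref{bound}. \emph{Choose $i\in J$ for which $|D_i|$ is largest.} We
claim that
\[\tag{4}\label{onto} D_i=C_i. \]
This will finish the proof, because $p=q$ fails in $\Cc_i$ at $\bar b_i$,
and \eqref{onto} makes $\Cc_i$ a homomorphic image of $\Dd\in\K$.

To prove \eqref{onto}, let $e\in E$; we show that $e_i\in D_i$. Take a
finite $F\subseteq D$ with $F_i=D_i$. By (D1) and the finiteness of
$D_i$, there is $d\in F$ such that $d_i$ is maximal among the elements of
$D_i$ below $e_i$. Let $N$ be the set of those $j\in J$ at which
$F\cup\{e\}$ is ordered in the same way as at $i$, that is,
\[\tag{5}\label{same}
x_j\le y_j\iff x_i\le y_i\qquad\mbox{for all }x,y\in F\cup\{e\}.
\]
Clearly $i\in N$. For $j\in N$, antisymmetry and the choice of $i$ give
$|F_j|=|F_i|=|D_i|\ge|D_j|$, so $F_j=D_j$. Therefore, by \eqref{same},
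\[\tag{6}\label{max}
\mbox{$d_j$ is maximal among the elements of $D_j$ below $e_j$, for all $j\in N$.}
\]

Membership of $j$ in $N$ is a quantifier-free condition on the $j$-th
coordinates of finitely many elements of $E$, namely $e$ and those in
$\bar b$ and $F$. So, by \eqref{gphi}, there is $c\in E$ that agrees with
$e$ on $N$ and with $d$ outside $N$. Then $d\le c$. Any $d'\in D$ with
$d\le d'\le c$ agrees with $d$ on $N$ by \eqref{max}, and outside $N$
because $c$ does. Thus $d$ is maximal among the elements of $D$ below
$c$, and (D2) gives $d=c$. In particular, $e_i=c_i=d_i\in D_i$. \qed

\section{Simple extensions of measurable relation algebras}\label{meas-sec}

We use the customary notation $+,\cdot,-,0,1$ and $;\,,\conv,\id$ for the
Boolean and the relative operations of a relation algebra. An element $f$
is \emph{functional} if $f\conv;f\le\id$. A finite relation algebra is
\emph{measurable} if $x;1;x$ is a sum of functional elements for each
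atom $x\le\id$. Besides associativity, additivity and the rules for
converse, we need three elementary laws (see, e.g., \cite{givbook}).
\begin{description}
\item[(R1)] If $x,y\le\id$, then $x\conv=x$, and $x;a;y=a$ for all
$a\le x;1;y$.
\item[(R2)] If $f$ is functional, then $f;(a\cdot b)=(f;a)\cdot(f;b)$
and, dually, $(a\cdot b);f\conv=(a;f\conv)\cdot(b;f\conv)$.
\item[(R3)] In a simple relation algebra, $1;a;1=1$ for all $a\ne0$.
\end{description}

The following is \cite[Theorem 3.1]{AN}, with a homomorphism in place of
an embedding. The proof in \cite{AN} relies on the representation
theorems of J\'onsson--Tarski \cite{jt} and Givant--Andr\'eka \cite{ga}.
From the latter work we keep only the idea of translating an element by
functional elements.

\begin{thm}\label{meas-thm}
Let $\Aa$ be a simple relation algebra. If some finite measurable
relation algebra $\Mm$ has a homomorphism into $\Aa$, then $\Aa$ is
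finite and measurable.
\end{thm}

\noindent{\bf Proof.} Let $X\subseteq A$ consist of the images of the
atoms below $\id$ in $\Mm$, and let $F\subseteq A$ consist of the images
of the functional elements of $\Mm$. These sets are finite, the elements
of $F$ are functional, $\sum X=\id$, and $x;1;x\le\sum F$ for $x\in X$.
Taking converses, we also have $y;1;y\le\sum_{h\in F}h\conv$ for
$y\in X$.

Fix $x,y\in X$. For every nonzero $a\le x;1;y$, (R3) and (R1) give
\[\tag{7}\label{cover}
x;1;y\ =\ x;1;a;1;y\ =\ (x;1;x);a;(y;1;y)\ \le\ \sum_{f,h\in F}f;a;h\conv .
\]
Suppose that $a_1,\dots,a_m$ are nonzero, pairwise disjoint elements
below $x;1;y$, with $m\ge1$. Take a Boolean ultrafilter $U$ containing
$x;1;y$. By \eqref{cover}, for each $l$ there is a pair $(f,h)\in F^2$
with $f;a_l;h\conv\in U$. No pair serves two indices, since by (R2) the
map $a\mapsto f;a;h\conv$ preserves disjointness. Hence $m\le|F|^2$, and
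so there are only finitely many elements below $x;1;y$. As
$1=\sum_{x,y\in X}x;1;y$, the algebra $\Aa$ is finite.

Each atom $u\le\id$ of $\Aa$ lies below some $x\in X$. So
$u;1;u\le\sum F$, and $u;1;u$ is the sum of the functional elements
$(u;1;u)\cdot f$, $f\in F$. \qed

\section{The variety generated by the completions}\label{compl-sec}

Recall that $\RA$ is a discriminator variety, ordered by $x+y=y$, and
that $\RRA$ is a subvariety of it (see, e.g., \cite{jon}). The
\emph{completion} of a relation algebra $\Dd$ is a complete relation
algebra $\Ee\supseteq\Dd$ in which each nonzero element lies above a
nonzero element of $D$ \cite{monk}. It is a dense extension. Indeed, (D1)
holds because $0\in D$, and in (D2) we can take $d'=d+z$ with $z\in D$
and $0<z\le c\cdot-d$. So $\RRA^c\subseteq\RRA^d\cap\RA$, and Theorem
\ref{main-thm} yields that
\[\tag{8}\label{rra}
\begin{array}{c}
\mbox{a simple member of $\Var(\RRA^c)$ that is}\\
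\mbox{persistently finite in $\RA$ is representable.}
\end{array}
\]

As in \cite{AN}, we apply this to two known infinite families of pairwise
non-isomorphic, finite, simple, non-representable relation algebras. The
algebras of Frias and Maddux \cite{FM} are \emph{integral}, meaning that
$\id$ is an atom, and they have no proper simple extension in $\RA$. The
algebras of Andr\'eka, Givant and N\'emeti \cite[sections 3, 4]{AGN} are
measurable, and each has five atoms below $\id$.

\begin{thm}[{\cite[Theorem 4.1]{AN}}]\label{mad-thm}
The variety $\Var(\RRA^c)$ is a proper subvariety of $\RA$. In more
detail:
\begin{description}
\item[(i)] It omits infinitely many finite simple integral relation
algebras.
\item[(ii)] It omits infinitely many finite simple non-integral relation
algebras.
\item[(iii)] Continuum many varieties lie strictly between it and $\RA$.
\item[(iv)] Its finite measurable members are precisely the finite
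measurable members of $\RRA$.
\end{description}
\end{thm}

\noindent{\bf Proof.} The Frias--Maddux algebras $\Aa_0,\Aa_1,\dots$ are
persistently finite, so (i) follows from \eqref{rra}.

For (iv), let $\Mm\in\Var(\RRA^c)$ be finite and measurable. Each simple
quotient of $\Mm$ is persistently finite by Theorem \ref{meas-thm}, hence
representable by \eqref{rra}. Being a subdirect product of such
quotients, $\Mm$ is representable. Conversely, a finite member of $\RRA$
is its own completion. Applying (iv) to the algebras of \cite{AGN}, we
get (ii).

For (iii), we follow \cite{AN} in using J\'onsson's splitting method
\cite{jon}. Let $\delta_n(\bar x)$ be the conjunction of the diagram of
$\Aa_n$, and let $\varepsilon_n$ be the equation
$g_{\delta_n}(\bar x,1,0)=0$. By \eqref{gphi}, a simple relation algebra
fails $\varepsilon_n$ exactly when $\Aa_n$ embeds into it. Since
$\Aa_n\notin\Var(\RRA^c)$, the equation $\varepsilon_n$ holds in all
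simple members of $\Var(\RRA^c)$, and hence in all its members. Since
$\Aa_n$ has no proper simple extension, $\varepsilon_n$ holds in $\Aa_m$
if and only if $m\ne n$. For $S\subseteq\omega$, let $\W_S$ be the
subvariety of $\RA$ defined by $\{\varepsilon_n:n\in S\}$. Then
$\Var(\RRA^c)\subseteq\W_S$, and $\Aa_m\in\W_S$ if and only if
$m\notin S$. So the $\W_S$ are pairwise distinct, and all but at most two
of them lie strictly between $\Var(\RRA^c)$ and $\RA$. \qed

\end{document}
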